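\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\Opt}{\mathrm{OPT}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\arsinh}{arsinh}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof that Krivine's bound is not sharp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braverman, Makarychev, Makarychev and Naor proved that the real Grothendieck constant satisfies $K_G<\frac{\pi}{2\log(1+\sqrt2)}$. We give a short, self-contained proof. A symmetrized form of a random rotation due to Krivine reduces the first half of the argument to the sign of the fourth derivative of $\arsinh(\cos u)$ at $u=0$. The second half reduces to one directional derivative of the $\ell_1$ norm. The proof uses no Hermite expansions, no inversion of a perturbed power series, and no numerical computation.
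\end{abstract}

\maketitle

\section{Introduction}

Grothendieck's inequality~\cite{Gro53}, in the matrix form given to it in~\cite{LP68}, compares the values of a bilinear form on unit vectors with its values on signs. For a real $m\times n$ matrix $A=(a_{rs})$ write
$$
\Opt(A)\eqdef\max_{\sigma\in\{-1,1\}^m,\ \tau\in\{-1,1\}^n}\ \sum_{r=1}^m\sum_{s=1}^n a_{rs}\sigma_r\tau_s .
$$
The inequality says that a single finite constant $K$ satisfies
$$
\sum_{r=1}^m\sum_{s=1}^n a_{rs}\langle x_r,y_s\rangle\le K\cdot\Opt(A)
$$
for all such matrices and all unit vectors $x_r,y_s$ in a real Hilbert space. The least such $K$ is the Grothendieck constant $K_G$. Its many roles are surveyed in~\cite{Pis12}.

Krivine~\cite{Kri77} showed in 1977 that $K_G\le\pi/(2c)$, where, throughout this paper,
$$
c\eqdef\log\left(1+\sqrt2\right),\qquad\text{so that}\qquad \sinh c=1\quad\text{and}\quad\cosh c=\sqrt2 .
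$$
He conjectured that equality holds. This was refuted in 2011 by the following theorem, of which we give a new proof.

\begin{theorem}[Braverman, Makarychev, Makarychev and Naor~\cite{BMMN}]\label{thm:main}
For some $\e_0>0$,
$$
K_G<\frac{\pi}{2\log\left(1+\sqrt2\right)}-\e_0 .
$$
\end{theorem}

Explicit values of $\e_0$ were obtained in 2026 by Heilman~\cite{Hei26} and Li et al.~\cite{Li26}, through a quantitative study of the rounding schemes introduced in~\cite{BMMN}, and were then improved in~\cite{Saha26,HJM26,Peng26}, among other works. In particular, Heilman, Jones and Malavolta~\cite{HJM26} prove $1.773\le K_G\le1.7799$ by means of large computer certificates. We do not improve these numbers. Our aim is a proof of Theorem~\ref{thm:main} that can be checked quickly by hand.

\subsection{K\"onig's problem and the two halves of the proof}\label{sec:earlier}
The rounding procedures used in this subject turn unit vectors $x,y$ into random signs whose correlation has the form $\frac2\pi H(\langle x,y\rangle)$ for a power series $H$. A random hyperplane gives $H=\arcsin$, for which $H(i)/i=c$. K\"onig's conjecture~\cite{Kon01} amounts to the assertion that no rounding based on a Gaussian projection has a larger value of $H(i)/i$. The proof in~\cite{BMMN} first disproves this by a fourth order perturbation. It then shows that using the counterexample with small probability improves Krivine's bound. We keep this plan, and simplify both halves.

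The counterexample in~\cite[Section~4]{BMMN} bends a line in the plane along the fifth Hermite polynomial, and is analyzed through integrals of products of four Hermite polynomials. The work closest to ours is a note of Krivine~\cite{Kri23}, who instead rotates the two families of vectors in opposite directions, through angles proportional to $\langle g,x\rangle^2-1$ with $g$ Gaussian. He verifies $H(i)/i>c$ by evaluating a double integral on a computer, and refers to~\cite{BMMN} for the second half. The rotation in Section~\ref{sec:konig} is his idea. What we add is a choice of angle, a quadratic form of signature $(2,2)$, whose effect at the point $i$ is exactly to multiply the $\ell$th Fourier coefficient of $\arsinh(\cos u)$ by $1/(1+4\eta^4\ell^4)$. The gain for small $\eta$ can then be read off.

In~\cite[Section~5]{BMMN} the two roundings that are mixed act on the same preprocessed vectors. One must therefore invert the mixed correlation function on a large enough disc and control the Taylor coefficients of the inverse, which is done with Rouch\'e's theorem and Cauchy estimates. In Section~\ref{sec:proof} we preprocess only the input of the hyperplane, and apply the rare rounding to the original vectors. The required preprocessing is then given by an explicit formula, $\sin(cz+pD(z))$. All that remains of the earlier analysis is its central observation, that the alternating signs in the sine series single out the point $i$.

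\section{Hyperplane rounding and Krivine's preprocessing}\label{sec:rounding}

Let $\W$ be the Wiener algebra of complex power series $h(z)=\sum_{k\ge0}h_kz^k$ with
$$
\|h\|\eqdef\sum_{k=0}^\infty|h_k|<\infty .
$$
It is complete, $\|h\tilde h\|\le\|h\|\,\|\tilde h\|$, and $|h(z)|\le\|h\|$ for $|z|\le1$. We call $h$ \emph{real} if its coefficients are real. If $h\in\W$ is real and odd, then
\begin{equation}\label{eq:at i}
\frac{h(i)}{i}=h_1-h_3+h_5-\cdots\in\R .
\end{equation}
This section contains only known material; for similar formulations see~\cite{HJM26c,Peng26}.

\begin{definition}
A function $H:[-1,1]\to\R$ is \emph{admissible} if
$$
\sum_{r=1}^m\sum_{s=1}^n a_{rs}H(\langle x_r,y_s\rangle)\le\frac\pi2\,\Opt(A)
$$
for every real matrix $A=(a_{rs})$ and all unit vectors $x_r,y_s$ in a real Hilbert space.
\end{definition}

Only finitely many vectors occur, so it is enough to test this in the spaces $\R^d$. Convex combinations of admissible functions are admissible. If $t\mapsto\kappa t$ is admissible and $\kappa>0$, then $K_G\le\pi/(2\kappa)$.

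\begin{lemma}[Grothendieck, Krivine]\label{lem:krivine}
The function $\arcsin$ is admissible. More generally, $\arcsin\circ\rho$ is admissible for every real $\rho\in\W$ with $\|\rho\|\le1$.
\end{lemma}

\begin{proof}
If $g$ is a standard Gaussian vector in $\R^d$, the hyperplane $g^\perp$ separates two unit vectors $x,y$ with probability $\frac1\pi\arccos\langle x,y\rangle$. So the signs $\sigma_r=\sign\langle g,x_r\rangle$ and $\tau_s=\sign\langle g,y_s\rangle$ satisfy $\E[\sigma_r\tau_s]=\frac2\pi\arcsin\langle x_r,y_s\rangle$, which gives the first assertion. For the second, apply the first to the unit vectors
\begin{align*}
u_r&=\Big(\bigoplus_{k\ge0}\sqrt{|\rho_k|}\,x_r^{\otimes k}\Big)\oplus\Big(\sqrt{1-\|\rho\|},\,0\Big),\\
v_s&=\Big(\bigoplus_{k\ge0}\sign(\rho_k)\sqrt{|\rho_k|}\,y_s^{\otimes k}\Big)\oplus\Big(0,\,\sqrt{1-\|\rho\|}\Big),
\end{align*}
for which $\langle u_r,v_s\rangle=\rho(\langle x_r,y_s\rangle)$.
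\end{proof}

Krivine's bound is the case $\rho(z)=\sin(cz)$, whose norm is $\sinh c=1$.

\section{A counterexample to K\"onig's conjecture by random rotation}\label{sec:konig}

Let $g_1,g_2,g_3,g_4$ be independent standard Gaussian vectors in $\R^d$, and consider the random quadratic form
$$
Q(x)\eqdef\frac{\langle g_1,x\rangle^2+\langle g_2,x\rangle^2}{2}-\frac{\langle g_3,x\rangle^2+\langle g_4,x\rangle^2}{2}.
$$
For $\lambda\in\R$ put
\begin{equation}\label{eq:phi}
\f_\lambda(z)\eqdef\frac{1}{(1-i\lambda)^2+\lambda^2z^2}\cdot\frac{1}{(1+i\lambda)^2+\lambda^2z^2}.
\end{equation}

\begin{lemma}\label{lem:phi}
The function $\f_\lambda$ is a real even element of $\W$, with
$$
\|\f_\lambda\|\le1\qquad\text{and}\qquad\f_\lambda(i)=\frac1{1+4\lambda^4}.
$$
Moreover, for all unit vectors $x,y\in\R^d$,
\begin{equation}\label{eq:char}
\E\cos\big(\lambda(Q(x)+Q(y))\big)=\f_\lambda(\langle x,y\rangle).
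\end{equation}
\end{lemma}

\begin{proof}
Each factor in~\eqref{eq:phi} is a geometric series in $z^2$ of norm $\sum_{j\ge0}\lambda^{2j}/(1+\lambda^2)^{j+1}=1$. The two series have conjugate coefficients, so their product is real. Also
$$
\frac1{\f_\lambda(i)}=(1-2\lambda^2-2i\lambda)(1-2\lambda^2+2i\lambda)=1+4\lambda^4 .
$$

Let $t=\langle x,y\rangle$. The vectors $x+y$ and $x-y$ are orthogonal, with squared lengths $2(1+t)$ and $2(1-t)$, and
$$
\langle g_j,x\rangle^2+\langle g_j,y\rangle^2=\tfrac12\langle g_j,x+y\rangle^2+\tfrac12\langle g_j,x-y\rangle^2 .
$$
Half the sum of the squares of two independent standard Gaussians is an exponential variable of mean one, with characteristic function $1/(1-i\lambda)$. Hence the contribution of $g_1,g_2$ to $Q(x)+Q(y)$ is distributed as $(1+t)X+(1-t)Y$, where $X,Y$ are independent variables of this kind. Its characteristic function is
$$
\frac1{\big(1-i\lambda(1+t)\big)\big(1-i\lambda(1-t)\big)}=\frac1{(1-i\lambda)^2+\lambda^2t^2}.
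$$
The contribution of $g_3,g_4$ is the negative of an independent copy, and supplies the other factor of $\f_\lambda(t)$. Taking real parts gives~\eqref{eq:char}.
\end{proof}

\begin{theorem}\label{thm:konig}
There is a real odd admissible $H\in\W$ with $H(i)/i>c$.
\end{theorem}

\begin{proof}
The Taylor series of $\arcsin$ is odd, with nonnegative coefficients of sum $\pi/2$. By the binomial theorem, $\cos^ku$ is a convex combination of the functions $\cos(\ell u)$, $0\le\ell\le k$. Thus there are numbers $b_{k\ell}\ge0$ of total sum $\pi/2$ such that
\begin{equation}\label{eq:double}
\arcsin(z\cos u)=\sum_{k\ \mathrm{odd}}\ \sum_{\ell\ge0}b_{k\ell}\,z^k\cos(\ell u)\qquad(|z|\le1,\ u\in\R).
\end{equation}
For $\eta>0$ define
$$
H_\eta(z)\eqdef\sum_{k\ \mathrm{odd}}\ \sum_{\ell\ge0}b_{k\ell}\,z^k\f_{\eta\ell}(z).
$$
By Lemma~\ref{lem:phi} this series converges absolutely in $\W$, and $H_\eta$ is real and odd.

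To see that $H_\eta$ is admissible, take unit vectors $x_r,y_s\in\R^d$ and rotate them in $\R^d\oplus\R^d$ to the random unit vectors
$$
u_r=\big(\cos(\eta Q(x_r))\,x_r,\ \sin(\eta Q(x_r))\,x_r\big),\qquad
v_s=\big(\cos(\eta Q(y_s))\,y_s,\ -\sin(\eta Q(y_s))\,y_s\big).
$$
Then $\langle u_r,v_s\rangle=\langle x_r,y_s\rangle\cos\big(\eta(Q(x_r)+Q(y_s))\big)$. By~\eqref{eq:char}, \eqref{eq:double} and the admissibility of $\arcsin$,
$$
\sum_{r,s}a_{rs}H_\eta(\langle x_r,y_s\rangle)=\E\Big[\sum_{r,s}a_{rs}\arcsin\langle u_r,v_s\rangle\Big]\le\frac\pi2\,\Opt(A).
$$

It remains to evaluate $H_\eta(i)$. Setting $z=i$ in~\eqref{eq:double} and dividing by $i$ gives the absolutely convergent Fourier series
$$
\psi(u)\eqdef\arsinh(\cos u)=\sum_{\ell\ge0}\beta_\ell\cos(\ell u),\qquad\text{where}\quad\beta_\ell=\sum_{k\ \mathrm{odd}}i^{k-1}b_{k\ell}.
$$
In particular $\sum_\ell\beta_\ell=\psi(0)=c$. As $\psi$ is smooth and periodic, $\sum_\ell\ell^4|\beta_\ell|<\infty$. Lemma~\ref{lem:phi} gives $H_\eta(i)/i=\sum_\ell\beta_\ell/(1+4\eta^4\ell^4)$, so by dominated convergence
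\begin{equation}\label{eq:gain}
\frac{H_\eta(i)/i-c}{4\eta^4}=-\sum_{\ell\ge0}\frac{\ell^4\beta_\ell}{1+4\eta^4\ell^4}
\ \xrightarrow[\eta\to0]{}\ -\sum_{\ell\ge0}\ell^4\beta_\ell=-\psi''''(0).
\end{equation}
Finally,
$$
-\psi'(u)=\frac{\sin u}{\sqrt{2-\sin^2u}}=\frac1{\sqrt2}\Big(\sin u+\frac{\sin^3u}{4}\Big)+O(u^5)=\frac1{\sqrt2}\Big(u+\frac{u^3}{12}\Big)+O(u^5).
$$
Hence $-\psi''''(0)=\frac1{2\sqrt2}>0$, and we may take $H=H_\eta$ for any small enough $\eta$.
\end{proof}

\begin{remark}
Here is an informal reading of~\eqref{eq:gain}. The function $\psi$ is maximal at $0$, so averaging it over an actual random angle can only lose. But $\f_\lambda(i)=1-4\lambda^4+\cdots$ is not a characteristic function. At the imaginary inner product $i$, the angle $Q(x)+Q(y)$ behaves as though it had variance zero and a negative fourth moment. The quadratic Taylor term of $\psi$ then costs nothing, and the negative quartic term becomes a gain.
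\end{remark}

\begin{remark}\label{rem:six}
With two further Gaussian vectors $g_5,g_6$, the rounding behind $H_\eta$ is
$$
x\mapsto\sign\big(\langle g_5,x\rangle\cos(\eta Q(x))\pm\langle g_6,x\rangle\sin(\eta Q(x))\big),
$$
with $+$ for the $x_r$ and $-$ for the $y_s$. It thus uses a Gaussian projection to $\R^6$, whereas the examples of~\cite{BMMN} and~\cite{Kri23} use $\R^2$ and $\R^3$. The dimension has no bearing on Theorem~\ref{thm:main}.
\end{remark}

\section{Proof that Krivine's bound can be lowered}\label{sec:proof}

The function $\sin(cz)$ lies on the unit sphere of $\W$. The next statement describes perturbations that move it inside the ball.

\begin{theorem}\label{thm:norm}
Let $D\in\W$ be real and odd, with $D(i)/i<0$. Then $\|\sin(cz+pD(z))\|<1$ for all sufficiently small $p>0$.
\end{theorem}

We first show how the main result follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
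Take $H$ from Theorem~\ref{thm:konig}, choose $\gamma$ with $c<\gamma<H(i)/i$, and set
$$
D(z)\eqdef\gamma z-H(z).
$$
Then $D$ is real and odd, and $D(i)/i<0$. By Theorem~\ref{thm:norm} we can fix $p>0$ so small that $\|\sin(cz+pD(z))\|<1$ and $c+p\|D\|<\pi/2$. Lemma~\ref{lem:krivine} shows that
$$
\arcsin\big(\sin(ct+pD(t))\big)=ct+pD(t)\qquad(-1\le t\le1)
$$
is admissible. Therefore so is the convex combination
$$
\frac1{1+p}\big(ct+pD(t)\big)+\frac p{1+p}H(t)=\frac{c+p\gamma}{1+p}\,t .
$$
Since $\gamma>c$, we conclude that
$$
K_G\le\frac\pi2\cdot\frac{1+p}{c+p\gamma}<\frac\pi{2c}.
$$
Take $\e_0$ to be half the difference between the last two numbers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Write $f(z)=\sin(cz)$ and $w(z)=D(z)\cos(cz)$. Both are real odd elements of $\W$, and $\|f\|=1$. The power series of the sine and cosine converge in the algebra $\W$, so
\begin{equation}\label{eq:addition}
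\sin(cz+pD)=\sin(cz)\cos(pD)+\cos(cz)\sin(pD)=f+pw+O(p^2),
\end{equation}
with the error measured in $\|\cdot\|$. For odd $k$ the coefficient $f_k=(-1)^{(k-1)/2}c^k/k!$ is nonzero. Hence $(|f_k+pw_k|-|f_k|)/p$ tends to $(-1)^{(k-1)/2}w_k$ as $p\to0^+$, and it is always at most $|w_k|$ in absolute value. By dominated convergence and~\eqref{eq:at i},
\begin{equation}\label{eq:derivative}
\lim_{p\to0^+}\frac{\|f+pw\|-1}{p}=w_1-w_3+w_5-\cdots=\frac{w(i)}i=\frac{D(i)}{i}\cosh c<0 .
\end{equation}
Together with~\eqref{eq:addition}, this proves the theorem.
\end{proof}

\begin{remark}
Like the original proof, this one is effective. The error in the limit~\eqref{eq:gain} is at most $4\eta^4\sum_\ell\ell^8|\beta_\ell|$. The error in~\eqref{eq:addition} is at most $p^2\|D\|^2$ when $p\|D\|\le1$. If $p\|w\|\le c^N/N!$, then no coefficient of $f+pw$ of degree at most $N$ has changed sign, so the error in the limit~\eqref{eq:derivative} is at most $2\sum_{k>N}|w_k|$. The proof also specifies the rounding: with probability $\frac p{1+p}$ use the signs of Remark~\ref{rem:six}, and otherwise preprocess by $\sin(cz+pD(z))$ and cut by a random hyperplane.
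\end{remark}

\end{document}
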